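# The flat locus of principal quiver Grassmannians beyond Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be a quiver without oriented cycles, $P$ a projective and $I$ an injective representation. We determine which representations $M$ of dimension vector $\underline{\dim}\,P+\underline{\dim}\,I$ make the quiver Grassmannian $\mathrm{Gr}_{\underline{\dim}P}(M)$ a flat degeneration of the generic one. The criterion bounds the dimensions of the loci on which $\dim\operatorname{Hom}(-,M)$ jumps. It holds for all $P$ and $I$ if $Q$ is bipartite, of any representation type. For arbitrary $Q$ it holds once the multiplicities in $I$ reach an explicit bound, and an example shows that some such hypothesis is needed. We also describe the flat irreducible locus. The criteria rest on a dimension formula for quiver Grassmannians in which the dimension vector of the submodules is arbitrary.

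## 1. Introduction and preliminaries

Let $Q$ be a finite quiver without oriented cycles, $K$ an algebraically closed field, and $\Lambda=KQ$. We write $[X,Y]$ for $\dim_K\operatorname{Hom}_\Lambda(X,Y)$. Fix a projective module $P$ and an injective module $I$. The *principal quiver Grassmannians* are the varieties $\mathrm{Gr}_{\underline{\dim}P}(M)$, where $M$ has dimension vector $\underline{\dim}\,P+\underline{\dim}\,I$. They are the fibers of a projective family, and this family is flat over $M$ precisely when the fiber has the least possible dimension, $[P,I]$.

For Dynkin quivers, these varieties originate in work of Cerulli Irelli, Feigin and Reineke [2]. In the case of linear degenerations of the complete flag variety, the flat locus was found by Cerulli Irelli, Fang, Feigin, Fourier and Reineke [1]. Fedotov and Feigin [7] formulated conjectures for all Dynkin quivers. One of them was recently proved in [3]: under mild hypotheses on $P$ and $I$, the fiber over $M$ is irreducible of dimension $[P,I]$ if and only if $M$ degenerates to $P\oplus I$. The authors of [3] pose the problem of describing the flat locus.

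We take up this problem for quivers of arbitrary representation type. Outside Dynkin type there are infinitely many orbits, and $P\oplus I$ need not even lie in the flat locus (Corollary 4.5). What decides flatness is the size of the set of modules $U$ on which $[U,M]$ takes a given value.

We preview two portions of our main results, Theorems 4.1–4.3. Call an indecomposable non-projective module $U$ a *test module* if $\underline{\dim}\,P-\underline{\dim}\,U$ is the dimension vector of a projective module and the Auslander–Reiten translate $\tau U$ embeds into $I$. Only finitely many dimension vectors carry test modules. For $k\in\mathbb Z$, let $\mathcal T(u,k)\subseteq\operatorname{Rep}(u)$ be the set of test modules with $[U,M]=[U,I]+k$.

**Theorem A. The flat locus.** *Suppose that $[S_j,I]\ge\dim(\operatorname{rad}P)_j$ for every vertex $j$ which is neither a source nor a sink.*

(a) *$\mathrm{Gr}_{\underline{\dim}P}(M)$ has dimension $[P,I]$ if and only if*
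$$\dim\mathcal T(u,k)\le\dim \mathrm{GL}(u)-k\qquad\text{for all } u \text{ and } k.$$

(b) *Suppose in addition that $I$ is nonzero at every sink. Then $\mathrm{Gr}_{\underline{\dim}P}(M)$ is irreducible of dimension $[P,I]$ if and only if all of these inequalities are strict.*

The hypothesis is empty when $Q$ is bipartite, that is, when every vertex is a source or a sink. So Theorem A(a) is a complete answer for all generalized Kronecker quivers, all subspace quivers, and all trees with alternating orientation. For bricks, the inequality in (a) says that those with $[U,M]=[U,I]+k$ depend on at most $1-k$ parameters.

The second result places no restriction on the dimension vector of the submodules.

**Theorem B. Dimension formula.** *Let $e$ be a dimension vector and $I$ an injective module which is large relative to $e$, in the sense of condition* (H) *below. If $\underline{\dim}\,M=e+\underline{\dim}\,I$, then*
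$$\dim\mathrm{Gr}_e(M)=\max_{m}\Bigl(m+\dim\{N\in\operatorname{Rep}^I(e)\mid [N,M]=m\}\Bigr)-\dim\mathrm{GL}(e),$$
*where $\operatorname{Rep}^I(e)$ is the open set of those $N$ with $\dim\operatorname{Ext}^1(N,S_j)\le[S_j,I]$ for all $j$.*

The right-hand side counts all homomorphisms $N\to M$, whether injective or not. Consequently the dimension of the Grassmannian is monotone in the Hom-order (Corollary 4.4).

Why can injectivity be disregarded? A homomorphism with a kernel has an image which is too small. However, that image can be enlarged in enough ways to make up for the loss, provided $N$ has few relations. Conversely, relations of a submodule which lie at a sink can be dropped at no cost in dimension. Finally, a largest family of modules $N$ violating flatness is closed under general extensions of its summands. This forces those extensions to split and singles out an indecomposable witness.

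We do not obtain a characterization in the remaining case, where $Q$ is not bipartite and $I$ is small. There we prove a necessary condition and a sufficient condition of the same form (Theorem 4.2). Example 5.3 shows that the conclusion of Theorem A can then fail, already in type $\widetilde{\mathbb A}_2$.

Section 2 introduces the excess of a family of modules, and Section 3 carries out the reduction to indecomposables. Section 4 contains the main results, and Section 5 the examples. The dimension formula is proved in Section 6.

*Notation, conventions, and supporting facts:*

Modules are finite dimensional representations of $Q$. The simple module at the vertex $j$ is $S_j$, and its dimension vector is $s_j$. We write $\operatorname{Rep}(x)$ for the affine space of representations of dimension vector $x$, acted on by $\mathrm{GL}(x)=\prod_j\mathrm{GL}_{x_j}(K)$. The empty set has dimension $-\infty$. The Euler form is
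$$\langle x,y\rangle=\sum_jx_jy_j-\sum_{\alpha:l\to j}x_ly_j .$$

**Generators and relations.** For a module $X$ of dimension vector $x$, put $t_j(X)=[X,S_j]$ and $r_j(X)=\dim\operatorname{Ext}^1(X,S_j)$. These are the dimensions of the cokernel and the kernel of the map $\bigoplus_{\alpha:l\to j}X_l\to X_j$. Thus
$$t_j(X)-r_j(X)=\langle x,s_j\rangle .$$
By the Auslander–Reiten formula, $r_j(X)=[S_j,\tau X]$. The module $X$ is projective if and only if all $r_j(X)$ vanish. An indecomposable non-projective module has no nonzero map to a projective one.

**The fixed data.** Throughout, $e$ is a dimension vector, $I$ is an injective module, $f=\underline{\dim}\,I$, and $M$ has dimension vector $e+f$. We put $n_j=[S_j,I]=\langle s_j,f\rangle$, so that $[X,I]=\langle x,f\rangle=\sum_jx_jn_j$. Moreover,
$$\operatorname{Rep}^I(e)=\{N\in\operatorname{Rep}(e)\mid r_j(N)\le n_j\text{ for all }j\}.$$
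The largeness hypothesis, which is assumed only where stated, is
$$\text{(H)}\qquad n_j\ge\sum_{\alpha:l\to j}e_l\ \text{ if $j$ is not a sink},\qquad n_j+\langle e,s_j\rangle\ge0\ \text{ if $j$ is a sink}.$$
The *principal case* is the one where $e=\underline{\dim}\,P$ with $P$ projective. In that case all $\langle e,s_j\rangle$ are nonnegative, and (H) is the hypothesis of Theorem A. Note that any module satisfies our standing assumptions and (H), for any given $e$, after addition of a sufficiently large injective summand.

**Quiver Grassmannians.** The tangent space of $\mathrm{Gr}_x(H)$ at $X$ is $\operatorname{Hom}(X,H/X)$; see [11].

If $\underline{\dim}\,H=x+f$, then $\mathrm{Gr}_x(H)$ is nonempty. Indeed, choose the spaces $X_j$ one at a time, treating successors before predecessors. The vectors of $H_j$ which are sent into the spaces already chosen form a space of dimension at least $x_j+f_j-\sum_{\alpha:j\to l}f_l=x_j+n_j$, so the choice is always possible.

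Every component of $\mathrm{Gr}_x(H)$ has dimension at least $\langle x,f\rangle$. For $\mathrm{Gr}_x(H)$ is the zero set of a section of a bundle of rank $\sum_{\alpha:l\to j}x_lf_j$ on a product of Grassmannians of dimension $\sum_jx_jf_j$.

The varieties $\mathrm{Gr}_e(M)$ are the fibers of a projective morphism onto $\operatorname{Rep}(e+f)$, whose source is smooth and irreducible of dimension $\dim\operatorname{Rep}(e+f)+\langle e,f\rangle$ [11]. Hence this morphism is flat along the fiber over $M$ if and only if $\dim\mathrm{Gr}_e(M)=\langle e,f\rangle$. We then say that $M$ lies in the *flat locus*.

**Nonsplit extensions.** If $0\to U\to E\to G\to0$ does not split, then $[E,E]<[U\oplus G,U\oplus G]$. This follows from $[E,E]\le[E,U]+[E,G]$, together with $[E,G]\le[U\oplus G,G]$ and $[E,U]<[U\oplus G,U]$.

## 2. The excess of a family of modules

**Definition 2.1.** A *family* is a nonempty, irreducible, locally closed, $\mathrm{GL}(x)$-stable subset $\mathcal X\subseteq\operatorname{Rep}(x)$ on which $[-,M]$ is constant. Its *excess* is
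$$\operatorname{exc}(\mathcal X)=\dim\mathcal X-\dim\mathrm{GL}(x)+[X,M]-[X,I],\qquad X\in\mathcal X .$$

Since $\mathrm{GL}(x)$ is connected, every stable constructible subset of $\operatorname{Rep}(x)$ is a finite union of families. If such a set is irreducible, it contains a dense family.

We need to know how the excess behaves under extensions and under direct sums. The first construction is Reineke's extension product of families [9]. The dimension count for direct sums is of the kind used by Crawley-Boevey and Schröer [5].

**Lemma 2.2.** *Let $\mathcal U\subseteq\operatorname{Rep}(u)$ be a family with $u\le e$. Put $g=e-u$ and*
$$h=\min\{[U,G]\mid U\in\mathcal U,\ G\in\operatorname{Rep}(g)\}.$$
*Let $\mathcal U^*$ be the set of all $N\in\operatorname{Rep}(e)$ having a submodule isomorphic to a member of $\mathcal U$. Then $\mathcal U^*$ is irreducible and constructible, and every dense family $\mathcal N\subseteq\mathcal U^*$ satisfies*
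$$\operatorname{exc}(\mathcal N)\ge\operatorname{exc}(\mathcal U)-h .$$

*Proof.* Let $\mathcal W$ be the variety of pairs $(N,W)$, where $N\in\operatorname{Rep}(e)$ and $W$ is a submodule of $N$ isomorphic to a member of $\mathcal U$. It is a homogeneous bundle over $\prod_j\mathrm{Gr}(u_j,K^{e_j})$. Its fiber consists of block triangular representations and is the product of $\mathcal U$ with an affine space of dimension $\sum_{\alpha:l\to j}g_le_j$. So $\mathcal W$ is irreducible, and
$$\dim\mathcal W=\dim\mathcal U+\sum_{\alpha:l\to j}g_le_j+\sum_ju_jg_j .$$

The set $\mathcal U^*$ is the image of $\mathcal W$ in $\operatorname{Rep}(e)$. On the nonempty open subset of $\mathcal W$ where $[W,N/W]=h$, the fibers of this projection have dimension at most $h$, by the description of tangent spaces. Since $\dim\mathrm{GL}(e)=\dim\mathrm{GL}(u)+\sum_ju_jg_j+\sum_jg_je_j$, we obtain
$$\dim\mathcal U^*-\dim\mathrm{GL}(e)\ge\dim\mathcal U-\dim\mathrm{GL}(u)-\langle g,e\rangle-h .$$

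On the other hand, apply $\operatorname{Hom}(-,M)$ to an exact sequence $0\to U\to N\to G\to0$. This gives $[N,M]\ge[U,M]+\langle g,e+f\rangle$. Moreover, $[N,I]=[U,I]+\langle g,f\rangle$. The three relations combine to the claim. $\square$

**Lemma 2.3.** *Let $\mathcal N\subseteq\operatorname{Rep}(e)$ be a family. Then there are families $\mathcal U_a\subseteq\operatorname{Rep}(u_a)$ of indecomposable modules, $1\le a\le s$, and an irreducible locally closed subset $\mathcal Y\subseteq\prod_a\mathcal U_a$ projecting densely to each factor, with the following properties.*

(i) *The modules isomorphic to $\bigoplus_aU_a$, for $(U_a)\in\mathcal Y$, form a dense subset of $\mathcal N$.*

(ii) *All the numbers $[U_a,U_b]$ are constant on $\mathcal Y$. Each $\mathcal U_a$ consists either of projective modules only, or of non-projective modules only.*

(iii) *With $h_a=\sum_{b\ne a}[U_a,U_b]$, we have $\operatorname{exc}(\mathcal N)\le\sum_a\bigl(\operatorname{exc}(\mathcal U_a)-h_a\bigr)$.*

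*In the principal case, $\operatorname{exc}(\mathcal U_a)=h_a$ whenever $\mathcal U_a$ consists of projective modules.*

*Proof.* There are finitely many decompositions $e=\sum_au_a$ into nonzero dimension vectors. For each of them, the tuples of indecomposables whose direct sum lies in $\mathcal N$ form a constructible set, stable under $\prod_a\mathrm{GL}(u_a)$. So (i) holds for some irreducible, locally closed, stable set $\mathcal Y$ of such tuples. We achieve (ii) by passing to a dense open subset. We then choose a dense family $\mathcal U_a$ in the $a$-th projection of $\mathcal Y$, and replace $\mathcal Y$ by $\mathcal Y\cap\prod_a\mathcal U_a$.

Consider the dominant map $\mathrm{GL}(e)\times\mathcal Y\to\mathcal N$. Its fiber over $N\cong\bigoplus_aU_a$ contains all pairs $(\gamma,(U'_a))$ with $U'_a\cong U_a$ and $\gamma\cdot\bigoplus_aU'_a=N$. Hence the fiber has dimension at least
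$$\sum_a\bigl(\dim\mathrm{GL}(u_a)-[U_a,U_a]\bigr)+[N,N]=\sum_a\bigl(\dim\mathrm{GL}(u_a)+h_a\bigr).$$
Therefore $\dim\mathcal N-\dim\mathrm{GL}(e)\le\sum_a(\dim\mathcal U_a-\dim\mathrm{GL}(u_a)-h_a)$, and (iii) follows.

Finally, let $e=\underline{\dim}\,P$ and let $U_a$ be projective. Then $\mathcal U_a$ is the orbit of a brick, so $\operatorname{exc}(\mathcal U_a)=-1+[U_a,P]$. Also $h_a=[U_a,N]-1=[U_a,P]-1$. $\square$

## 3. Reduction to indecomposable modules

We now define test modules for arbitrary $e$.

**Definition 3.1.** Let $U$ be an indecomposable module of dimension vector $u\le e$, and let $G$ be a general point of $\operatorname{Rep}(e-u)$.

- $U$ is *admissible* if $\operatorname{Ext}^1(G,U)=0$.
- $U$ is a *test module* if it is admissible and $U\oplus G\in\operatorname{Rep}^I(e)$.
- The *defect* of $U$ is $\operatorname{def}(U)=[U,M]-[U,I]-[U,G]$.

We write $\mathcal A(u,k)$ for the set of admissible modules of defect $k$ in $\operatorname{Rep}(u)$, and $\mathcal T(u,k)$ for the subset of test modules. We say that $M$ *satisfies the inequalities for $\mathcal A$* if
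$$\dim\mathcal A(u,k)\le\dim\mathrm{GL}(u)-k\qquad\text{for all }u,k,$$
and likewise for $\mathcal T$.

By semicontinuity, each of the two conditions on $G$ holds for general $G$ as soon as it holds for one $G$, and $[U,G]$ takes its minimal value at general $G$. The sets $\mathcal A(u,k)$ and $\mathcal T(u,k)$ are constructible.

**Observation 3.2.** *In the principal case, let $U$ be indecomposable and non-projective. Then $U$ is admissible if and only if $e-u$ is the dimension vector of a projective module. If so, then $\operatorname{def}(U)=[U,M]-[U,I]$, and $U$ is a test module if and only if $\tau U$ embeds into $I$.*

*The indecomposable projective modules never violate the inequalities.*

*Proof.* Suppose $\operatorname{Ext}^1(G,U)=0$. If $t_j(U)>0$, then $U$ maps onto $S_j$. Hence $r_j(G)=0$, and so $\langle e-u,s_j\rangle\ge0$. If $t_j(U)=0$, then $\langle e-u,s_j\rangle=\langle e,s_j\rangle+r_j(U)\ge0$. The numbers $\langle e-u,s_j\rangle$ are the coordinates of $e-u$ in the basis given by the indecomposable projectives. So $e-u$ is the dimension vector of a projective module.

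Conversely, if $e-u$ has this form, then the general $G$ is projective. Hence $\operatorname{Ext}^1(G,U)=0$, $[U,G]=0$, and $r_j(U\oplus G)=[S_j,\tau U]$. The inequalities $[S_j,\tau U]\le n_j$ mean that $\tau U$ embeds into $I$.

If $U$ is the projective cover of $S_j$, then $\operatorname{def}(U)=e_j-(e_j-1)=1$, and the orbit of $U$ has dimension $\dim\mathrm{GL}(u)-1$. $\square$

*In the principal case we henceforth omit the projective modules from $\mathcal A$ and $\mathcal T$.* The notation then agrees with that of Theorem A.

**Theorem 3.3.** *Let $(\Omega,\mathcal B)$ be either $(\operatorname{Rep}(e),\mathcal A)$ or $(\operatorname{Rep}^I(e),\mathcal T)$.*

(a) *All families in $\Omega$ have excess at most $0$ if and only if $M$ satisfies the inequalities for $\mathcal B$.*

(b) *In the principal case, all families of non-projective modules in $\Omega$ have negative excess if and only if $M$ satisfies the inequalities for $\mathcal B$ strictly.*

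*Proof.* We treat the two parts together, putting $c=1$ in (a) and $c=0$ in (b). Call a family in $\Omega$ *bad* if its excess is at least $c$ and, in case (b), it consists of non-projective modules. We must show that a bad family exists if and only if
$$\dim\mathcal B(u,k)-\dim\mathrm{GL}(u)+k\ge c\quad\text{for some }u,k.\tag{$\dagger$}$$

Assume $(\dagger)$. Choose a family $\mathcal U\subseteq\mathcal B(u,k)$ of full dimension on which the general value $h$ of $[U,G]$ is constant. Then $\operatorname{exc}(\mathcal U)-h\ge c$. The irreducible set $\mathcal U^*$ meets the open set $\Omega$, because it contains the modules $U\oplus G$. In case (b) its members are non-projective, since submodules of projective modules are projective. By Lemma 2.2, any dense family in $\mathcal U^*\cap\Omega$ is bad.

Conversely, suppose that bad families exist, and choose one, $\mathcal N$, of *maximal dimension*. Apply Lemma 2.3 to it. Then
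$$\operatorname{exc}(\mathcal U_a)-h_a\ge c$$
for some index $a$. In the principal case we may take $\mathcal U_a$ to be non-projective. Indeed, the projective summands contribute zero to the sum in Lemma 2.3(iii), and in case (b) there is at least one other summand.

For $(U_b)\in\mathcal Y$, write $U=U_a$ and $G=\bigoplus_{b\ne a}U_b$. The modules isomorphic to such a sum $U\oplus G$ lie in $\mathcal U_a^*\cap\Omega$ and are dense in $\mathcal N$. Since $[U,G]=h_a$, Lemma 2.2 shows that a dense family $\mathcal N'$ in $\mathcal U_a^*\cap\Omega$ is bad. Its closure contains $\mathcal N$. By maximality,
$$\overline{\mathcal N}=\overline{\mathcal N'}=\overline{\mathcal U_a^*}.$$

The function $N\mapsto[N,N]$ is upper semicontinuous on this variety, and it is constant on the dense subset formed by the sums $U\oplus G$. So that constant is its minimum. Every extension $0\to U\to E\to G\to0$ has its middle term in $\mathcal U_a^*$. Hence $[E,E]\ge[U\oplus G,U\oplus G]$, and the extension splits. We conclude that $\operatorname{Ext}^1(G,U)=0$.

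Thus $U$ is admissible, and it is a test module if $\Omega=\operatorname{Rep}^I(e)$. Its defect is at least $[U,M]-[U,I]-h_a$. The modules $U$ obtained in this way form a dense constructible subset of $\mathcal U_a$. So $\dim\mathcal B(u_a,k)\ge\dim\mathcal U_a$ for some $k\ge[U,M]-[U,I]-h_a$, and $(\dagger)$ follows. $\square$

## 4. The flat locus

The following theorem links the excess to the geometry of $\mathrm{Gr}_e(M)$. Part (b) is Theorem B.

**Theorem 4.1.** (a) *Every family $\mathcal N\subseteq\operatorname{Rep}^I(e)$ satisfies $\dim\mathrm{Gr}_e(M)\ge\langle e,f\rangle+\operatorname{exc}(\mathcal N)$.*

(b) *If* (H) *holds, then equality is attained for some family $\mathcal N\subseteq\operatorname{Rep}^I(e)$.*

*Supplement. Suppose that we are in the principal case and that $n_j\ge1$ for every sink $j$.*

(i) *If $M$ lies in the flat locus, then $P$ embeds into $M$.*

(ii) *If some inequality for $\mathcal T$ does not hold strictly, then the non-projective points of $\mathrm{Gr}_e(M)$ form a set of dimension at least $[P,I]$.*

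(iii) *If* (H) *holds and some irreducible component of $\mathrm{Gr}_e(M)$ consists of non-projective modules, then $\operatorname{Rep}^I(e)$ contains a family of non-projective modules with nonnegative excess.*

The proof occupies Section 6. We first draw the consequences.

**Theorem 4.2.** *Consider the following conditions.*

(1) *$M$ satisfies the inequalities for $\mathcal A$.*

(2) *$M$ lies in the flat locus.*

(3) *$M$ satisfies the inequalities for $\mathcal T$.*

*Then* (1)$\implies$(2)$\implies$(3). *Under hypothesis* (H), *conditions* (2) *and* (3) *are equivalent.*

*Proof.* The pairs $(N,\varphi)$, with $N\in\operatorname{Rep}(e)$ and $\varphi:N\to M$ a monomorphism, form a principal $\mathrm{GL}(e)$-bundle over $\mathrm{Gr}_e(M)$. Hence $\dim\mathrm{Gr}_e(M)\le\langle e,f\rangle+\operatorname{exc}(\mathcal N)$ for some family $\mathcal N\subseteq\operatorname{Rep}(e)$. Theorem 3.3(a) now gives (1)$\implies$(2).

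The other two assertions follow from Theorem 3.3(a), combined with parts (a) and (b) of Theorem 4.1, respectively. $\square$

In view of Observation 3.2, this proves Theorem A(a). The next result is Theorem A(b).

**Theorem 4.3.** *In the principal case, suppose that $n_j\ge1$ for every sink $j$. If $\mathrm{Gr}_e(M)$ is irreducible of dimension $[P,I]$, then $M$ satisfies the inequalities for $\mathcal T$ strictly. Under hypothesis* (H), *the converse holds.*

*Proof.* A module of dimension vector $e$ is projective if and only if it is isomorphic to $P$. The projective points form an open subset $O\subseteq\mathrm{Gr}_e(M)$. If $O$ is nonempty, it is the image of an open subset of $\operatorname{Hom}(P,M)$. It is then irreducible of dimension $[P,M]-[P,P]=[P,I]$.

Suppose that $\mathrm{Gr}_e(M)$ is irreducible of dimension $[P,I]$. By (i), $O$ is nonempty, so its complement has smaller dimension. By (ii), all the inequalities are strict.

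Conversely, assume (H) and strictness. By Theorem 3.3(b) and (iii), every component of $\mathrm{Gr}_e(M)$ meets $O$. Hence $\mathrm{Gr}_e(M)=\overline O$. $\square$

**Corollary 4.4.** *Assume* (H). *Let $M$ and $M'$ have dimension vector $e+f$, and suppose that $[X,M]\le[X,M']$ for all modules $X$. Then $\dim\mathrm{Gr}_e(M)\le\dim\mathrm{Gr}_e(M')$.*

*Proof.* The formula of Theorem B is monotone in the function $[-,M]$. $\square$

For Dynkin quivers, $\mathrm{Gr}_{\underline{\dim}P}(P\oplus I)$ is always irreducible of dimension $[P,I]$, by [2]. The behavior of this fiber detects the other representation types as well.

**Corollary 4.5.** *Let $Q$ be connected.*

(a) *If $Q$ is Euclidean, then $P\oplus I$ lies in the flat locus for all $P$ and $I$. For suitable $P$ and $I$, the variety $\mathrm{Gr}_{\underline{\dim}P}(P\oplus I)$ is reducible.*

(b) *If $Q$ is wild, then $P\oplus I$ lies outside the flat locus for suitable $P$ and $I$.*

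*Proof.* For $M=P\oplus I$, every non-projective admissible module has defect $0$. Recall that $\dim\operatorname{Rep}(u)=\dim\mathrm{GL}(u)-\langle u,u\rangle$. In the Euclidean case $\langle u,u\rangle\ge0$ for all $u$, so condition (1) of Theorem 4.2 holds.

By [8], there is a dimension vector $u$ whose general representation is indecomposable and non-projective, with $\langle u,u\rangle=0$ in the Euclidean case and $\langle u,u\rangle<0$ in the wild case. This general representation is a test module once all multiplicities in $P$ and $I$ are large. Then $\dim\mathcal T(u,0)=\dim\mathrm{GL}(u)-\langle u,u\rangle$. Now apply Theorem 4.3 in case (a) and Theorem 4.2 in case (b). $\square$

For Euclidean quivers, the dimensions of the sets $\mathcal T(u,k)$ can be eliminated from the criterion. We use the classification of the indecomposable modules [10]. Let $\delta$ be the minimal imaginary root. Write $H_t$ for the homogeneous simple regular modules, and $H_t[m]$ for the module of regular length $m$ in the tube of $H_t$.

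**Corollary 4.6.** *Let $Q$ be Euclidean, and assume* (H) *in the principal case. Then $M$ lies in the flat locus if and only if the following two conditions hold.*

- *$[U,M]\le[U,I]+[U,U]$ for every test module $U$.*
- *If the general $H_t$ is a test module, then $[H_t,M]\le[H_t,I]$ for general $t$.*

*If $I$ is nonzero at every sink, then the flat irreducible locus is described by the corresponding strict inequalities.*

*Proof.* The first condition is the inequality of Theorem A for single orbits. In each dimension vector, all but finitely many indecomposables have the form $H_t[m]$. Since $[H_t[m],H_t[m]]=m$, a constructible set consisting of infinitely many such orbits has dimension $\dim\mathrm{GL}(m\delta)-m+1$.

So the only further requirement is that $\operatorname{def}(H_t[m])\le m-1$ for general $t$, whenever these modules are test modules. For $m=1$ this is the second condition. If $H_t[m]$ is a test module, then so is $H_t$, and $\operatorname{def}(H_t[m])\le m\operatorname{def}(H_t)$. Hence the case $m=1$ implies the others. The same argument applies to the strict inequalities. $\square$

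**Questions 4.7.**

(1) Which conditions must be added to those of Theorem A when (H) fails? Example 5.3 suggests that they should involve modules which have both a generator and a relation at the same vertex.

(2) For wild quivers, does it suffice to impose the inequalities of Theorem A on those test modules which are bricks?

## 5. Examples

We write $P_j$ and $I_j$ for the projective cover and the injective envelope of $S_j$. In the first example, the criterion can be read off from the Kronecker canonical form.

**Example 5.1.** Let $Q$ be the Kronecker quiver $1\rightrightarrows2$, and let $P=P_1^{\,a}$ and $I=I_2^{\,c}$ with $a,c\ge2$. Decompose $M$ into indecomposables. Let $\beta$ be the number of preinjective summands, and $\rho_t$ the number of summands in the tube with parameter $t\in\mathbb P^1$. We claim:

- $M$ lies in the flat locus if and only if $\beta\le c$, all $\rho_t\le c-\beta+1$, and each of $S_1$, $S_2$ occurs at most once as a direct summand of $M$.
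- $M$ lies in the flat irreducible locus if and only if $\beta<c$, all $\rho_t\le c-\beta$, and $M$ has no simple direct summand.

All the modules $H_t$ are test modules, and $\operatorname{def}(H_t)=\beta+\rho_t-c$. This gives the conditions on $\beta$ and $\rho_t$. They imply the conditions for the $H_t[m]$, because $\operatorname{def}(H_t[m])\le m\operatorname{def}(H_t)$.

Let $R_k$ be the preinjective module of dimension vector $(k+1,k)$, so that $R_0=S_1$ and $R_1=I_2$. Then $[R_k,R_l]=\max(0,k-l+1)$. Let $\sigma_1$ be the multiplicity of $S_1$ as a summand of $M$. We find that
$$\operatorname{def}(R_0)=\sigma_1,\qquad[R_k,M]-[R_k,I]\le\sigma_1+k(\beta-c).$$
The module $R_0$ is a test module because $c\ge2$. So, given $\beta\le c$, the preinjective test modules impose exactly the stated condition on $\sigma_1$.

Let $L_k$ be the preprojective module of dimension vector $(k,k+1)$, so that $L_0=S_2$ and $L_1=P_1$. The module $M$ has $\beta+a-c$ preprojective summands, say $\sigma_2$ of them simple. For $k\ge2$ we have $\dim\operatorname{Ext}^1(L_k,L_l)=\max(0,k-l-1)$. Therefore
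$$[L_k,M]-[L_k,I]=\dim\operatorname{Ext}^1(L_k,M)-\dim\operatorname{Ext}^1(L_k,P)\le\sigma_2+(k-2)(\beta-c),$$
with equality for $k=2$. The module $L_2$ is a test module because $a\ge2$. The claim now follows from Corollary 4.6. $\square$

For wild quivers, jump loci of large dimension enter the picture.

**Example 5.2.** Let $Q$ have $m\ge2$ arrows from $1$ to $2$, and let $P=P_1$ and $I=I_2$. Then $M$ is a tuple $(x_1,\dots,x_m)$ of square matrices of size $m+1$. The Grassmannian is the subvariety of $\mathbb P^m\times\mathbb P^m$ cut out by the corresponding $m$ bilinear forms.

The test modules are the bricks $U_z=P_1/Kz$, where $z$ runs through the projective space $\mathbb P^{m-1}$ of linear combinations of the arrows. We have $[U_z,I]=m-1$ and $[U_z,M]=m+1-\operatorname{rank}\sum_iz_ix_i$. Put
$$D_r=\Bigl\{z\in\mathbb P^{m-1}\Bigm|\operatorname{rank}\sum_iz_ix_i=r\Bigr\}.$$
By Theorem A, the module $M$ lies in the flat locus if and only if $\dim D_r\le r-1$ for all $r$. It lies in the flat irreducible locus if and only if $\dim D_r\le r-2$ for all $r$. Thus the smallest instance of Theorem A is the familiar rank criterion for bilinear forms to define a complete intersection.

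For $M=P\oplus I$ we have $D_2=\mathbb P^{m-1}$. So $P\oplus I$ lies in the flat locus only for $m=2$. $\square$

The last example shows that hypothesis (H) cannot be removed.

**Example 5.3.** Let $Q$ have arrows $\alpha:1\to2$, $\beta:2\to3$ and $\gamma:1\to3$. Take $P=P_1$ and $I=I_3$. Their dimension vectors are $(1,1,2)$ and $(2,1,1)$, and $[P,I]=2$. Hypothesis (H) fails at the vertex $2$.

Let $M_1$, $M_2$, $M_3$ have bases $(u_1,u_2,u_3)$, $(v_1,v_2)$, $(w_1,w_2,w_3)$, respectively. Put
$$\alpha u_1=v_1,\qquad\beta v_1=w_1,\qquad\gamma u_1=w_2,\qquad\gamma u_2=w_1,$$
and let the arrows annihilate the remaining basis vectors.

A test module has $r_1=r_2=0$ and $r_3=1$, and it is generated by one element at the vertex $1$. So the test modules are the bricks $U_{(\lambda:\mu)}=P_1/K(\lambda\beta\alpha+\mu\gamma)$. Their defect is $2-\operatorname{rank}(\lambda\beta\alpha+\mu\gamma)$, the rank being taken on $M_1$. This equals $0$ for $\mu\ne0$ and $1$ for $\mu=0$. Hence $M$ satisfies the inequalities for $\mathcal T$.

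On the other hand, choose any line in $Ku_2+Ku_3$, any line in $M_2$, and any plane in $M_3$ containing $w_1$. These three spaces form a submodule. Thus $\mathrm{Gr}_{\underline{\dim}P}(M)$ contains a copy of $(\mathbb P^1)^3$, and $M$ is not in the flat locus. $\square$

## 6. Proof of Theorem 4.1. Counting homomorphisms by their images

Let $\operatorname{Map}$ be the affine variety of all pairs $(N,\varphi)$ with $N\in\operatorname{Rep}(e)$ and $\varphi\in\operatorname{Hom}(N,M)$. The pairs lying over a family $\mathcal N$ form a set of dimension
$$\dim\mathcal N+[N,M]=\dim\mathrm{GL}(e)+\langle e,f\rangle+\operatorname{exc}(\mathcal N).\tag{$\ddagger$}$$

Following the method of Schofield [11] and Crawley-Boevey [4], we stratify by rank. For $k\le e$, let $\operatorname{Map}_k$ be the set of pairs with $\underline{\dim}\ker\varphi=k$. Let
$$\pi:\operatorname{Map}_k\to\mathrm{Gr}_{e-k}(M),\qquad(N,\varphi)\mapsto\operatorname{Im}\varphi .$$

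**Lemma 6.1.** *Every fiber of $\pi$ is nonempty and irreducible, of dimension $\dim\mathrm{GL}(e)-\langle e,k\rangle$.*

*Proof.* Fix $X\in\mathrm{Gr}_{e-k}(M)$. The tuples of surjections $\varphi_j:K^{e_j}\to X_j$ form an irreducible variety of dimension $\sum_je_j(e_j-k_j)$. Given such a tuple and an arrow $\alpha:l\to j$, the matrices $N_\alpha$ with $\varphi_jN_\alpha=X_\alpha\varphi_l$ form an affine space of dimension $e_lk_j$. So the fiber is an affine bundle over that variety, and the dimensions add up as stated. $\square$

The rest of the argument has three parts.

### Part A. Enlarging the image

**Proposition 6.2.** *Let $\mathcal S\subseteq\operatorname{Map}_k$ be nonempty and constructible. Suppose that $r_j(N)\le\rho_j$ for all $j$ and all $(N,\varphi)\in\mathcal S$. Let $Z$ be the set of points of $\mathrm{Gr}_e(M)$ which contain $\operatorname{Im}\varphi$ for some $(N,\varphi)\in\mathcal S$. Then*
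$$\dim Z\ge\dim\mathcal S-\dim\mathrm{GL}(e)+\sum_jk_j(n_j-\rho_j).$$

*Proof.* Put $\mathcal X=\pi(\mathcal S)$. By Lemma 6.1,
$$\dim\mathcal X\ge\dim\mathcal S-\dim\mathrm{GL}(e)+\langle e,k\rangle .$$

Consider the constructible set $\mathcal F$ of flags $X\subseteq Y$ with $X\in\mathcal X$ and $Y\in\mathrm{Gr}_e(M)$. Its fiber over $X$ is $\mathrm{Gr}_k(M/X)$, and $M/X$ has dimension vector $k+f$. So this fiber is nonempty, of dimension at least $\langle k,f\rangle=\sum_jk_jn_j$. Hence
$$\dim\mathcal F\ge\dim\mathcal X+\sum_jk_jn_j .$$

The fiber of $\mathcal F$ over $Y\in Z$ lies in $\mathrm{Gr}_{e-k}(Y)$, whose tangent space at $X$ is $\operatorname{Hom}(X,Y/X)$. Each $X\in\mathcal X$ is a quotient of a module $N$ with $t_j(N)\le\langle e,s_j\rangle+\rho_j$. A homomorphism is determined by its values on generators, so
$$[X,Y/X]\le\sum_jt_j(X)k_j\le\langle e,k\rangle+\sum_jk_j\rho_j .$$
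Subtracting this bound from $\dim\mathcal F$ gives the claim. $\square$

Now let $\mathcal N\subseteq\operatorname{Rep}^I(e)$ be a family. Choose $k$ so that the set $\mathcal S$ of pairs in $\operatorname{Map}_k$ lying over $\mathcal N$ has the full dimension $(\ddagger)$. Proposition 6.2, with $\rho_j=n_j$, yields Theorem 4.1(a).

### Part B. Dropping relations at the sinks

**Proposition 6.3.** *Assume* (H), *and let $Z$ be an irreducible component of $\mathrm{Gr}_e(M)$. Then there is a family $\mathcal N\subseteq\operatorname{Rep}^I(e)$ with*
$$\langle e,f\rangle+\operatorname{exc}(\mathcal N)\ge\dim Z .$$
*If $Z$ consists of non-projective modules and $n_j\ge1$ for all sinks $j$, then $\mathcal N$ can be chosen to consist of non-projective modules.*

*Proof.* Replace $Z$ by a dense open subset on which all the numbers $r_j=r_j(Y)$ are constant. If $j$ is not a sink, then (H) gives $r_j\le\sum_{\alpha:l\to j}e_l\le n_j$. So the vector $k$ defined by $k_j=\max(0,r_j-n_j)$ is supported at sinks. Whenever $k_j>0$, hypothesis (H) gives
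$$t_j(Y)-k_j=\langle e,s_j\rangle+n_j\ge0 .$$

Consider the pairs $(Y,X)$ with $Y\in Z$, $\operatorname{rad}Y\subseteq X\subseteq Y$ and $\underline{\dim}\,Y/X=k$. They form a bundle of products of Grassmannians over $Z$, of dimension
$$\dim Z+\sum_jk_j\bigl(t_j(Y)-k_j\bigr)=\dim Z+\langle e,k\rangle+\sum_jk_jn_j .$$

Given $X$, the module $Y$ is determined by a $k_j$-dimensional subspace of $M_j/X_j$ for each sink $j$. At a sink, $M_j/X_j$ has dimension $k_j+f_j=k_j+n_j$. So the possible $Y$ form a set of dimension at most $\sum_jk_jn_j$. The set $\mathcal X$ of all the submodules $X$ which occur therefore satisfies
$$\dim\mathcal X\ge\dim Z+\langle e,k\rangle .$$

Next we show that, for each $X\in\mathcal X$, the fiber $\pi^{-1}(X)$ contains a pair $(N,\varphi)$ with $N\in\operatorname{Rep}^I(e)$. The modules $X$ and $Y$ agree away from the sinks, so $r_j(X)=r_j$ for all $j$. Put $N_j=X_j\oplus K^{k_j}$, and let $\varphi$ be the projection onto $X$. At a vertex $j$ with $k_j>0$, define the incoming map $\bigoplus_{\alpha:l\to j}X_l\to N_j$ as follows. Its first component is the incoming map of $X$. Its second component is any linear map which sends the $r_j$-dimensional kernel of the first onto $K^{k_j}$. All other arrows act as on $X$. Then $r_j(N)=r_j-k_j\le n_j$ for every $j$, as required.

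The fibers of $\pi$ are irreducible, and $\operatorname{Rep}^I(e)$ is open. Hence the pairs $(N,\varphi)\in\pi^{-1}(\mathcal X)$ with $N\in\operatorname{Rep}^I(e)$ form a constructible set $\mathcal S$ with
$$\dim\mathcal S=\dim\mathcal X+\dim\mathrm{GL}(e)-\langle e,k\rangle\ge\dim Z+\dim\mathrm{GL}(e).$$
The image of $\mathcal S$ in $\operatorname{Rep}^I(e)$ is a finite union of families. By $(\ddagger)$, one of them satisfies the asserted inequality.

Finally, every pair in $\mathcal S$ satisfies $r_j(N)\ge r_j-k_j=\min(r_j,n_j)$. Suppose that $Z$ consists of non-projective modules, so that $r_j>0$ for some $j$. Then $n_j>0$ as well: by assumption if $j$ is a sink, and because $r_j\le n_j$ otherwise. So $N$ is non-projective. $\square$

Together with Part A, this proves Theorem 4.1(b). It also proves assertion (iii) of the supplement, since every component has dimension at least $\langle e,f\rangle$.

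### Part C. Projective and non-projective submodules

It remains to prove (i) and (ii). We are in the principal case, and $n_j\ge1$ for all sinks $j$.

For (i), let $k$ be the dimension vector of the kernel of a general map $P\to M$. The pairs $(N,\varphi)\in\operatorname{Map}_k$ with $N\cong P$ form a set of dimension
$$\dim\mathrm{GL}(e)-[P,P]+[P,M]=\dim\mathrm{GL}(e)+[P,I].$$
Proposition 6.2, with all $\rho_j=0$, gives
$$\dim\mathrm{Gr}_e(M)\ge[P,I]+\sum_jk_jn_j .$$
If $M$ lies in the flat locus, then $k$ must vanish at all sinks. A nonzero submodule of $P$ is nonzero at some sink, so $k=0$.

For (ii), the hypothesis provides a family $\mathcal U\subseteq\operatorname{Rep}(u)$ of non-projective test modules with $\operatorname{exc}(\mathcal U)\ge0$. Let $U\in\mathcal U$. Since $\dim\mathcal U\le\dim\mathrm{GL}(u)-\langle u,u\rangle$ and $\tau U$ embeds into $I$, we obtain
$$[U,M]\ge[U,I]+\langle u,u\rangle=[U,I]-[U,\tau U]+[U,U]\ge1 .$$

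Let $P'$ be the projective module of dimension vector $e-u$. Its orbit is open in $\operatorname{Rep}(e-u)$, so the modules isomorphic to $U\oplus P'$, for $U\in\mathcal U$, are dense in $\mathcal U^*$. Choose a dense family $\mathcal N$ of such modules. It lies in $\operatorname{Rep}^I(e)$. Since $[U,P']=0$, Lemma 2.2 gives $\operatorname{exc}(\mathcal N)\ge0$.

A general homomorphism $U\oplus P'\to M$ is nonzero on $U$, and so its image is non-projective. Hence, for a suitable $k$, the pairs in $\operatorname{Map}_k$ which lie over $\mathcal N$ and have non-projective image form a constructible set of the full dimension $(\ddagger)$. Apply Proposition 6.2 to this set, with $\rho_j=n_j$. We obtain a subset of $\mathrm{Gr}_e(M)$ of dimension at least $[P,I]$. Each of its points contains a non-projective submodule and is therefore non-projective.

This finishes the proof of Theorem 4.1. $\square$
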